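\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\tc}{\tilde c}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Rational VOAs with effective central charges $\tc\le1$]{The strongly rational vertex operator algebras with effective central charges $\tc\le 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

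\begin{abstract}
An exhaustive list of the strongly rational vertex operator algebras with effective central charges $\tc\le1$ is obtained, with no assumption on the central charge or on the signs of the conformal weights. In particular, if $\tc=1$ and $c\ne1$, then $c=1-6m$ for a positive integer $m$, and the algebra is one of at most two parabolic $\W$-algebras.
\end{abstract}
\maketitle

\section{Introduction}

The classification of rational vertex operator algebras is naturally ordered by the effective central charge $\tc=c-24h_{\min}$, which measures the growth of the characters \cite{DM}. The first range to consider is $\tc\le1$. The preunitary algebras with $c<1$ were classified by Dong and Lin \cite{DLin}. The algebras with $\tc<1$ are extensions of Virasoro minimal models \cite{DZ}, \cite{Ma}, and some of the nonunitary exceptional extensions were constructed in \cite{ADL}. The case $c=\tc=1$ was settled recently, see \cite{GR}, \cite{CGG}, \cite{X}. These results leave open the case $\tc=1$, $c\ne1$. In this paper we treat this case and give an exhaustive list for the whole range. A strongly rational vertex operator algebra with $\tc\le1$ is a minimal model, an extension of a minimal model of type $D$, $E_6$ or $E_8$, a rank one lattice algebra or an orbifold of one, or one of the algebras
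\begin{align*}
\W_m&=\bigoplus_{r=1,3,5,\dots}L\bigl(1-6m,\tfrac m4(r^2-1)\bigr)\qquad(m=1,2,3,\dots),\\
\widehat\W_m&=\bigoplus_{r=1,2,3,\dots}L\bigl(1-6m,\tfrac m4(r^2-1)\bigr)\qquad(m=4,8,12,\dots).
\end{align*}

The last two series are the parabolic $\W$-algebras of Flohr \cite{Fl}. He obtained them from free fields and argued that they complete the list at $\tc=1$. His argument extends that of Kiritsis \cite{Ki} and concerns partition functions. Such an argument does not identify the algebras, and it is known to be incomplete already for $c=1$ (see the introduction of \cite{EL}). Our main theorem proves the completeness assertion for vertex operator algebras.

We follow the idea of \cite{DLin}. Modular invariance determines the algebra as a module for its Virasoro subalgebra, and a mirror construction between two tensor categories of type $sl_2$ gives the existence and uniqueness of the product. For $\tc<1$ it suffices to add a Galois conjugation, a possibility pointed out in \cite{G2} (see also \cite{CGY}). For $\tc=1$ we replace the list of modular invariants by the theorem of Serre and Stark, as in \cite{Ki}. The two sides of the mirror are then the two halves of the module category of a single Virasoro algebra.

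There are two difficulties at $\tc=1$ which do not occur for unitary algebras. The Virasoro algebra need not act semisimply. Also, the vacuum is not a state of minimal weight, and we do not know beforehand how many such states there are, so the partition function has no known normalization. We deal with both by sorting the exponents of the characters into square classes. Galois symmetry and the fusion rules of degenerate fields restrict the classes that can occur.

We prove that $\W_m$ and $\widehat\W_m$ exist and are simple, self dual and $C_2$-cofinite. We do not prove that all of them are rational, and the proof that the list is exhaustive does not need this.

Section 2 collects the results that we use. Section 3 deals with $\tc<1$. In Section 4 we construct the parabolic algebras and then classify the algebras with $\tc=1$.

\section{Preliminaries}

\subsection{Vertex operator algebras}
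A vertex operator algebra $V$ is {\em strongly rational} if it is simple, of CFT type, self dual, rational and $C_2$-cofinite. The set $\Irr V$ of its irreducible modules is then finite, and the central charge $c$ and the conformal weights are rational \cite{DLM}. If $h_{\min}$ is the least conformal weight, then $\tc=c-24h_{\min}\ge c$. A simple vertex operator algebra of CFT type is self dual if and only if $L(1)V_1=0$, and it then has a nondegenerate symmetric invariant form $(\,,)$ \cite{Li}.

\begin{proposition}[{\cite[Proposition 11.9]{DL}}]\label{domain}
Let $\Y$ be a nonzero intertwining operator of type $\binom{M^3}{M^1\,M^2}$ with $M^1,M^2$ irreducible. Then $\Y(u,z)w\ne0$ for all nonzero $u\in M^1$, $w\in M^2$.
\end{proposition}

\begin{theorem}\label{perm}
{\rm(1) \cite{Mi}} The fixed points of an automorphism of finite order of a simple $C_2$-cofinite vertex operator algebra of CFT type form a $C_2$-cofinite algebra.

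{\rm(2) \cite{CMSY}} A simple extension of CFT type of a strongly rational vertex operator algebra is strongly rational.
\end{theorem}

\subsection{Modular invariance of characters}
Put $q=e^{2\pi i\tau}$ and $\chi_M(\tau)=\operatorname{tr}_Mq^{L(0)-c/24}$. The next theorem combines results of \cite{Z}, \cite{H}, \cite{CG} and \cite{DLN}.

\begin{theorem}\label{modular}
Let $V$ be strongly rational.

{\rm(1)} The $\chi_M$, $M\in\Irr V$, are holomorphic on the upper half plane and invariant under a congruence subgroup, and $\chi_M(-1/\tau)=\sum_NS_{MN}\chi_N(\tau)$.

{\rm(2)} The $V$-modules form a modular tensor category with normalized $S$-matrix $S$. This matrix is symmetric and unitary, and $\overline{S_{MN}}=S_{M'N}$. The maps $M\mapsto S_{MN}/S_{VN}$ are the distinct characters of the fusion ring, and $N=V$ gives the dimension $\dim M$.

{\rm(3)} Each $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$ gives a permutation of $\Irr V$ and signs $\epsilon_\sigma(M)$ with $\sigma(S_{MN})=\epsilon_\sigma(M)S_{\sigma M,N}$.
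\end{theorem}

We denote by $O$ the irreducible module for which $S_{MO}/S_{VO}$ is the Frobenius--Perron dimension $\FP M$. Its row in $S$ is real, so $O$ is self dual.

\subsection{Modules for the Virasoro algebra}
Let $c<1$ and write
\begin{equation}\label{kt}
c=1-24k,\qquad t+t^{-1}=2+4k,\qquad t>0,\quad t\ne1 .
\end{equation}
We say that the weight $h=P^2-k$ has {\em momentum} $P$; this is defined up to sign. For $r,s\in\Z$ put
$$P_{r,s}=\tfrac12\bigl(rt^{1/2}-st^{-1/2}\bigr),\qquad h_{r,s}=P_{r,s}^2-k .$$
Thus $P_{r,r}^2=kr^2$ and $P_{r,-r}^2=(k+1)r^2$. Let $V(c,h)$ be the Verma module, $L(c,h)$ its irreducible quotient, and $L_{r,s}=L(c,h_{r,s})$. Our Virasoro modules have finite dimensional $L(0)$-eigenspaces which span them, and their weights are bounded below. They decompose into blocks. For such a module $W$ we put $f_W=\eta\chi_W$, where $\eta$ is the Dedekind function. A Verma module of momentum $P$ has $f_W=q^{P^2}$.

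If $t=p'/p$ with coprime $p,p'\ge2$, then $L(c,0)$ is the {\em minimal model} of type $(p,p')$. It is strongly rational with $\tc=1-6/pp'$ \cite{W}, \cite{DM}. Its irreducible modules $L_{r,s}$, $0<r<p$, $0<s<p'$, will be called {\em minimal}. Type $(2,3)$ is the algebra $\C$.

We use the following results of Feigin and Fuchs \cite{FF}, \cite{IK}.
\begin{enumerate}
\item[(V1)] $V(c,h)$ is reducible exactly when $h=h_{r,s}$ with $r,s\ge1$. It then has a singular vector $S_{r,s}v$ of level $rs$, and its composition factors have momenta $P_{a,b}$ with $a,b\in\Z$. A block whose momentum is not of the form $P_{a,b}$ is a direct sum of copies of one Verma module.
\item[(V2)] If $t\notin\Q$ and $r,s\geq1$, the maximal submodule of $V(c,h_{r,s})$ is the irreducible module $V(c,h_{r,-s})$. This module and $L_{r,s}$ are the irreducible modules of a block.
\item[(V3)] If $t=p'/p$ in lowest terms, the singular vectors of positive level in $V(c,-k)$ are the multiples of the $S_{jp,jp'}v$, $j\ge1$.
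\item[(V4)] For irreducible $L$, either $f_L$ is a finite linear combination of powers of $q$, or $f_L\pm f_{L_0}$ is one for some minimal $L_0$. No minimal module is a composition factor of a proper submodule of a Verma module.
\item[(V5)] If $S_{2,2}=L(-1)^4+\cdots$ is written in ordered monomials, the coefficient of $L(-2)^2$ is $(t-t^{-1})^2$.
\item[(V6)] Let $\Y$ be a Virasoro intertwining operator with values in $W$. Let $u,w$ be highest weight vectors of momenta $P_{r,s}$, $P$, with $S_{r,s}u=0$ and $\Y(u,z)w\ne0$. Then $W$ has a composition factor of momentum $P+P_{a,b}$ with $a\in\{r-1,r-3,\dots,1-r\}$ and $b\in\{s-1,s-3,\dots,1-s\}$.
\end{enumerate}
In (V6) the leading coefficient of $\Y(u,z)w$ is a highest weight vector, and its weight is restricted by the formula for the action of $S_{r,s}$ on density modules.

Call $W$ {\em small} if $f_W(iy)=O(e^{-\delta/y})$ as $y\to0^+$ for some $\delta>0$. The implication (a)$\Rightarrow$(c) below is due to \cite{DZ}, \cite{Ma}.

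\begin{lemma}\label{small}
For a strongly rational $V$ with $c<1$ the following are equivalent: {\rm(a)} $\tc<1$; {\rm(b)} some $M\in\Irr V$ has a nonzero small Virasoro submodule; {\rm(c)} the subalgebra $\langle\w\rangle$ generated by the conformal vector is a minimal model.
\end{lemma}
\begin{proof}
If $\tc<1$, all exponents of the $f_N$ are positive. Then $V$ is small because $f_V(iy)=y^{-1/2}\sum_NS_{VN}f_N(i/y)$. For the same reason minimal modules are small. A nonzero finite combination of powers of $q$ vanishes only to finite order at $y=0$, so by (V4) no other irreducible module is small.

Assume (b), and let $w$ be a highest weight vector in the small submodule. The module generated by $w$ has only small composition factors, so it is minimal by (V4). The kernel of $\langle\w\rangle\to L(c,0)$ annihilates $w$ and is zero by Proposition \ref{domain}. This gives (c). Under (c) every $V$-module is a sum of minimal modules, which gives (a).
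\end{proof}

\subsection{Tensor categories and mirror algebras}
For $t\notin\Q$, let $\cc_t$ be the category of $C_1$-cofinite $L(c,0)$-modules. It is a semisimple rigid braided tensor category with simple objects $L_{r,s}=L_{r,1}\boxtimes L_{1,s}$, $r,s\ge1$ \cite{CJORY}. The $L_{r,1}$ and the $L_{1,s}$ span subcategories $\cc_t^1$ and $\cc_t^2$ with the fusion rules of $sl_2$. For a minimal model we use the same notation for its module category, where the fusion rules are truncated. Extensions of $L(c,0)$ which are direct sums of objects of $\cc_t$ correspond to commutative algebras with integral weights in the direct sum completion of $\cc_t$ \cite{HKL}, \cite{CKM}, \cite{CMY}. The same holds after tensoring with a strongly rational algebra, with the Deligne product of the two categories.

Let $\TL(a)$ be the Temperley--Lieb category with loop value $-a^2-a^{-2}$ and braiding $a\cdot1+a^{-1}e$, taken modulo negligible morphisms. A semisimple rigid braided category with the (truncated) fusion rules of $sl_2$ is equivalent to $\TL(a)$, where $a$ is the eigenvalue of the braiding on the nontrivial summand of the square of the generator \cite{KW}. By skew symmetry this eigenvalue is $e^{\pi i(h_{3,1}-2h_{2,1})}$ for $\cc_t^1$, and similarly for $\cc_t^2$. Hence
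\begin{equation}\label{TL}
\cc_t^1\simeq\TL(e^{\pi it/2}),\qquad \cc_t^2\simeq\TL(e^{\pi i/(2t)}).
\end{equation}
The double braiding of $L_{r,1}$ and $L_{1,s}$ is $e^{2\pi i(h_{r,s}-h_{r,1}-h_{1,s})}=(-1)^{(r-1)(s-1)}$.

\begin{theorem}[\cite{CKM}]\label{mirror}
Let $\Phi:\mathcal U\to\mathcal V$ be a braid reversing tensor equivalence of semisimple ribbon categories. Then $\bigoplus_XX^*\boxtimes\Phi(X)$, summed over the simple objects, is a simple commutative algebra in the direct sum completion of $\mathcal U\boxtimes\mathcal V$.
\end{theorem}

The product of this algebra is defined by dual bases of the spaces $\Hom(X\otimes Y,Z)$. Its component from the summands $X,Y$ to the summand $Z$ is nonzero whenever this space is.

\section{Vertex operator algebras with $\tc<1$}

\subsection{Realization of modular invariants of type $D$, $E_6$ and $E_8$}

\begin{theorem}\label{DE}
Let $t=p'/p$ in lowest terms with $p\ge3$. Each of the modules
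\begin{align*}
&L_{1,1}\oplus L_{1,p'-1}&&(p'=6,10,14,\dots),\\
&L_{1,1}\oplus L_{1,7}&&(p'=12),\\
&L_{1,1}\oplus L_{1,11}\oplus L_{1,19}\oplus L_{1,29}&&(p'=30)
\end{align*}
has a structure of simple extension of $L(c,0)$, unique up to isomorphism. These extensions are strongly rational and have $\tc<1$.
\end{theorem}
\begin{proof}
For $p=p'-1$, existence and uniqueness are proved in \cite[Section 4]{DLin}; see also \cite{KO}. In general the summands lie in $\cc_t^2\simeq\TL(e^{\pi ip/(2p')})$. As $p$ is odd and prime to $p'$, the parameter is a primitive $4p'$-th root of unity. An automorphism of $\C$ carries it to the parameter for $p=p'-1$. This induces a semilinear braided equivalence preserving the labels, hence a bijection between isomorphism classes of simple commutative algebras.

The nonzero conformal weights are $(p-2)(p'-2)/4$ in the first case, $p-3$ in the second, and $p-5$, $3p-9$, $7p-14$ in the third. They are positive integers, so the algebras are extensions of CFT type. Now apply Theorem \ref{perm}(2) and Lemma \ref{small}.
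\end{proof}

\subsection{Classification of vertex operator algebras with $\tc<1$}

\begin{theorem}\label{less}
A strongly rational vertex operator algebra $V$ with $\tc<1$ is a minimal model or one of the algebras in Theorem \ref{DE}.
\end{theorem}
\begin{proof}
By Lemma \ref{small}, $V$ extends a minimal model of some type $(p,p')$, and we may take $p$ odd. Let $b_{ML}$ be the multiplicity of the minimal module $L$ in $M\in\Irr V$. Then $\sum_Mb_{ML}b_{ML'}$ is a modular invariant \cite{DLN}. Only $M=V$ contains a nonzero vector killed by $L(-1)$, so the vacuum row of this matrix is $(b_{VL})$.

By \cite{CIZ}, \cite{BG} the invariant has type $(A_{p-1},G)$, where $G$ is a simply laced diagram with Coxeter number $p'$. For $G=A_n$ or $D_{2n+1}$ its vacuum row gives $L_{1,1}$. For $D_{2n}$ or $E_7$ it gives the first module in Theorem \ref{DE}, and for $E_6$ and $E_8$ the other two. The uniqueness in that theorem finishes the proof.
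\end{proof}

\section{Vertex operator algebras with $\tc=1$}

\subsection{Realization of the parabolic series}

\begin{theorem}\label{exist}
For every positive integer $m$, the module $\W_m$ of the introduction has the structure of a simple, self dual and $C_2$-cofinite vertex operator algebra of CFT type, generated by $\w$ and the highest weight vector of $L_{3,3}$. If $4\mid m$, then $\widehat\W_m$ is a simple, self dual and $C_2$-cofinite extension of it.
\end{theorem}
\begin{proof}
Here $k=m/4$ and $t+t^{-1}=m+2$, so $t$ is irrational. Choose $p\in\{2,4,5,7\}$ with $p\equiv m+2\pmod4$. Let $N^0$ be the minimal model of type $(3,p)$ and $N^1$ its self dual simple current of weight $h'=(p-2)/4$. For $p=2$ both are $\C$. The braiding of $N^1$ with itself is $e^{-2\pi ih'}=i^{-m}$. Reading the upper index modulo $2$, put
$$B=\bigoplus_{r\ge1}B^r,\qquad B^r=L_{r,r}\otimes N^{r-1}.$$
All weights of $B$ are integers.

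Let $a=e^{\pi it/2}$. By \eqref{TL}, the objects $L_{r,1}\otimes N^0$ span $\TL(a)$. The objects $L_{1,s}\otimes N^{s-1}$ span the Temperley--Lieb category with parameter $e^{\pi i/(2t)}i^{-m}=-a^{-1}$. The fusion product is a tensor functor on the Deligne product of these two categories. It respects the braiding of objects with labels $(r,s)$, $(r',s')$ up to the sign $(-1)^{(r-1)(s'-1)}$. On the subcategory where $r\equiv s\pmod2$ this sign equals $(-1)^{(s-1)(s'-1)}$, and its effect is to replace $-a^{-1}$ by $a^{-1}$. Since $\TL(a^{-1})$ is the reverse of $\TL(a)$, Theorem \ref{mirror} makes $B$ a simple vertex operator algebra of CFT type.

The summands with $r$ odd form the fixed points $\W_m\otimes N^0$ of an involution of $B$, and $B=\widehat\W_m$ if $4\mid m$. All structure constants allowed by the fusion rules are nonzero. So $\W_m$ is simple and has the stated generators. Both $\W_m$ and $\widehat\W_m$ have no vector of weight one and are therefore self dual. By Theorem \ref{perm}(1) it remains to show that $R=B/C_2(B)$ is finite dimensional.

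In the rest of the proof $\w$ and $L(n)$ refer to the first tensor factor and $L'(n)$ to the second. Let $b_r$ be the highest weight vector of $B^r$. For large $r$ we have $\wt b_{r+1}>\wt b_r+\wt b_2$. Then $b_{r+1}$ is, modulo $B^{r-1}$, a multiple of $(b_2)_{-n}b_r$ with $n\ge2$. The space $C_2(B)$ is stable under the negative modes of both Virasoro algebras, so $B^{r+1}\subset B^{r-1}+C_2(B)$. Next, $L(-1)+L'(-1)$ and the $L(-n)$, $n\ge3$, map into $C_2(B)$, and the spaces $N^j/C_2(N^j)$ are finite dimensional. Hence the image of each $B^r$ in $R$ is finitely generated over $\C[\w]$, and so is $R$.

Suppose that $R$ is infinite dimensional. Then there is an algebra homomorphism $\phi:R\to\C$ with $x=\phi(\w)\ne0$. It kills the vectors of positive weight in $N^0$, which are nilpotent in $R$. Let $w$ be the highest weight vector of $L_{2,2}$. The product of $B$ gives a Virasoro intertwining operator $\Y$ from $L_{2,2}\times L_{2,2}$ to $\W_m$ with
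$$\phi(Y(b_2,z)b_2)=z^{-2h'}G_w(z),\qquad G_v(z):=\phi(\Y(w,z)v).$$
The left side contains no positive power of $z$, and its most singular term is nonzero. So $G_w$ is a nonzero finite combination of powers of $z$. For $n\ge1$ the commutator formula gives
$$G_{L(-n)v}=\bigl(\delta_{n,2}\,x-z^{1-n}\partial_z-(1-n)h_{2,2}\,z^{-n}\bigr)G_v .$$
Every term other than $x$ lowers the degree in $z$. By (V5), the term of highest degree in the equation $G_{S_{2,2}w}=0$ yields $(t-t^{-1})^2x^2=0$. This is a contradiction.
\end{proof}

We now characterize these algebras. The proof adapts the mirror arguments of \cite{Lin}, \cite{DNO}, \cite{CKM} to an algebra that is not assumed simple.

\begin{theorem}\label{unique}
Let $k\in\Q$ and $t\notin\Q$. Let $A$ be a vertex operator algebra of CFT type which is a direct sum of modules $L_{r,r}$, and in which $Y(u,z)v\ne0$ for all nonzero $u,v$. Suppose that for some $r>1$ the product of two submodules isomorphic to $L_{r,r}$ has a nonzero component in $L_{1,1}$. Then $m=4k$ is an integer, and either $A\cong\W_m$, or $4\mid m$ and $A\cong\widehat\W_m$.
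\end{theorem}
\begin{proof}
Let $F(X)=A\boxtimes X$ be induction from $\cc_t$ to the tensor category of modules over the algebra object $A$. It is a tensor functor, and
\begin{equation}\label{frob}
\Hom_A(FX,FY)=\Hom(X\boxtimes Y^*,A).
\end{equation}
So $F$ is fully faithful on $\cc_t^1$ and on $\cc_t^2$. Also $\Hom_A(FL_{r,1},FL_{1,s})=\Hom(L_{r,s},A)$, which vanishes for $r\ne s$.

Two maps $f,g:L_{r,r}\to A$ give morphisms $FL_{r,1}\to FL_{1,r}\to FL_{r,1}$. The composite is a scalar. As $\dim L_{1,r}\ne0$, this scalar is nonzero exactly when the product of $f$ and $g$ has a nonzero component in $L_{1,1}$. In that case both morphisms are isomorphisms, since both objects have endomorphism ring $\C$. Thus the set
$$I=\{r\mid FL_{r,1}\cong FL_{1,r}\}$$
contains some $r>1$. For $r\in I$, the module $L_{r,r}$ occurs once in $A$ and pairs nontrivially with itself. The tensor product of two such isomorphisms is an isomorphism $\bigoplus_jFL_{j,1}\to\bigoplus_jFL_{1,j}$, and it is diagonal. So $I$ is closed under fusion, and consists of the odd positive integers or of all positive integers.

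Write $A=A^0\oplus A^1$, where $A^0$ collects the summands with $r$ odd. By the above $A^0$ is simple. If $A^1\ne0$, the products of elements of $A^1$ span a nonzero ideal of $A^0$, which must contain the vacuum. Then $I$ contains an even number. In either case $A=\bigoplus_{r\in I}L_{r,r}$.

The functor $F$ identifies the subcategories of $\cc_t^1$ and $\cc_t^2$ with labels in $I$. This gives a tensor equivalence $\Phi$ with $\Phi(L_{r,1})=L_{1,r}$. Comparing the loop values of $L_{3,1}$ and $L_{1,3}$ we get $\cos2\pi t=\cos(2\pi/t)$. Since $t-t^{-1}$ is irrational, $t+t^{-1}$ is an integer, and so is $m=4k$. If $2\in I$, then $h_{2,2}=3k$ is an integer too, and $4\mid m$.

By \eqref{frob}, $\Hom(X\boxtimes Y^*,A)=\Hom(\Phi X,Y)$ for $X,Y$ in the two subcategories. The multiplication of $A$ corresponds here to the tensor product of morphisms. So $\Phi$ determines $A$ up to isomorphism, and it suffices to show that a tensor autoequivalence of the first subcategory is isomorphic to the identity. If $2\in I$, the morphisms are generated by a cap and a cup. The autoequivalence multiplies them by scalars $\lambda$ and $\lambda^{-1}$, and rescaling $L_{2,1}$ undoes this. If $2\notin I$, the morphisms are generated by a cap, a cup and a vertex $L_{3,1}\boxtimes L_{3,1}\to L_{3,1}$ \cite{MPS}. They are multiplied by $\lambda,\lambda^{-1},\nu$. The theta graph has nonzero value, so $\nu^2=\lambda$, and rescaling $L_{3,1}$ undoes this.
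\end{proof}

\subsection{Characters as theta series}
In this subsection and the next, $V$ is strongly rational with $\tc=1$ and $c<1$. Then $k$ is a positive rational number and $h_{\min}=-k$. Every momentum in a $V$-module is real and has rational square. So each nonzero momentum lies on exactly one {\em line} $\Q\sqrt d$, where $d$ is a squarefree positive integer.

Consider even functions $\vp$ on $\Q\sqrt d$ which, for some positive integer $n$ with $\sqrt n\in\Q\sqrt d$, are supported on $\frac1{2\sqrt n}\Z$ and have period $\sqrt n$. We call them {\em admissible}. The Fourier transform
$$\hat\vp(P)=\frac1{\sqrt{2n}}\sum_{P'\bmod\sqrt n}\vp(P')e^{4\pi iPP'}\qquad\bigl(P\in\tfrac1{2\sqrt n}\Z\bigr),$$
extended by zero, is an involution on the admissible functions and does not depend on $n$.

\begin{lemma}\label{theta}
There are unique admissible functions $\vp_M^d:\Q\sqrt d\to\frac12\Z$, almost all zero, with
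$$f_M=\sum_df_M^d,\qquad f_M^d=\sum_{P\in\Q\sqrt d}\vp_M^d(P)q^{P^2}\qquad(M\in\Irr V).$$
They satisfy
\begin{equation}\label{four}
\hat\vp_M^d=\sum_NS_{MN}\vp_N^d,\qquad \vp_M^d=\sum_NS_{MN}\hat\vp_N^d .
\end{equation}
\end{lemma}
\begin{proof}
The $f_M$ have no negative exponents and transform among themselves with weight $\frac12$. By Theorem \ref{modular}(1), for suitable $j$ and $n$ the function $f_M(j\tau)$ is a modular form of weight $\frac12$ on $\Gamma_1(4n)$, holomorphic at all cusps. Every such form is a linear combination of series $\sum_{l\in\Z}\psi(l)q^{bl^2}$ with $\psi$ an even Dirichlet character and $b$ a positive integer \cite{SS}. Grouping these by lines gives the expansion.

For $P\ne0$ the coefficient of $q^{P^2}$ is $2\vp_M^d(P)$, and periodicity determines $\vp_M^d(0)$. This proves uniqueness and integrality. By Poisson summation, $\tau\mapsto-1/\tau$ carries the series of $\vp$ to $\sqrt{-i\tau}$ times the series of $\hat\vp$. Uniqueness now gives the first formula in \eqref{four}, and the second is its Fourier transform.
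\end{proof}

Put $a_M^d=\vp_M^d(0)$ and $\mu_M^d=\hat\vp_M^d(0)$, and let $a_M$, $\mu_M$ be their sums over $d$. Then $a_M$ is the dimension of the weight space $M_{-k}$. Poisson summation shows that
\begin{equation}\label{asym}
f_M^d(iy)=\mu_M^d\,y^{-1/2}+O(e^{-\delta/y})\qquad(y\to0^+).
\end{equation}
Define signs by $\sigma(\sqrt{2d})=\psi_d(\sigma)\sqrt{2d}$. The numbers $a_N^d$ and $\sqrt{2d}\,\mu_M^d$ are rational. Applying $\sigma$ to $\mu_M^d=\sum_NS_{MN}a_N^d$ we obtain
\begin{equation}\label{gal}
\mu_{\sigma M}^d=\epsilon_\sigma(M)\psi_d(\sigma)\mu_M^d .
\end{equation}
The following observation is essentially in \cite{G1}.

\begin{lemma}\label{perron}
We have $S_{OM}>0$ for all $M$, and $O$ has conformal weight $-k$.
\end{lemma}
\begin{proof}
By \eqref{asym} all $\mu_M$ are nonnegative. By \eqref{four} they are not all zero, since some $a_M$ is nonzero. Now $a_O=S_{OV}\sum_M\mu_M\FP M$, with $a_O\ge0$ and $S_{OV}\ne0$. Hence $S_{OV}>0$ and $a_O>0$.
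\end{proof}

\subsection{Exclusion of rational values of $t$}

\begin{theorem}\label{irr}
If $V$ is strongly rational with $\tc=1$ and $c<1$, then $t$ is irrational.
\end{theorem}
\begin{proof}
Suppose that $t\in\Q$. As $t\ne1$, the number $t+t^{-1}$ is not an integer, so
\begin{equation}\label{notint}
4k\notin\Z .
\end{equation}
All $P_{r,s}$ lie on the line $\Q\sqrt k=\Q\sqrt{d_0}$. By (V1), each $M\in\Irr V$ is a direct sum $M^\flat\oplus M^\sharp$ of Virasoro modules. Here $M^\flat$ has all its momenta on $\Q\sqrt{d_0}$, and $M^\sharp$ is a sum of irreducible Verma modules with momenta off this line. Consequently
\begin{equation}\label{flat}
f_{M^\flat}=f_M^{d_0}+\sum_{d\ne d_0}a_M^d,\qquad\qquad \vp_M^d\ge0\quad(d\ne d_0).
\end{equation}
With \eqref{asym} this gives $\mu_M^d\ge0$ for all $d$ and $M$. For $d\ne d_0$ we have $\mu_M^d=0$ only if $\vp_M^d=0$. If $d\ne d'$, there is a $\sigma$ with $\psi_d(\sigma)\ne\psi_{d'}(\sigma)$. So \eqref{gal} implies:
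\begin{equation}\label{one}
\text{for each $M$ there is at most one $d$ with $\mu_M^d\ne0$.}
\end{equation}

{\em Step 1: $V=V^\flat$ and $a_O^{d_0}>0$.} Suppose that $\mu_V^{d_0}=0$. The module $V^\flat$ contains the vacuum, so it is not small by Lemma \ref{small}. By \eqref{flat} and \eqref{asym}, $a_V^d\ne0$ for some $d\ne d_0$. By periodicity $f_V$ then contains an integral power of $q$. But $f_V\in q^k\Z[[q]]$, and this contradicts \eqref{notint}. Hence $\mu_V^{d_0}>0$. Now $V=V^\flat$ by \eqref{one}, and $a_O^{d_0}=\sum_MS_{OM}\mu_M^{d_0}>0$ by Lemma \ref{perron}.

{\em Step 2: no other line occurs in any module.} Suppose that $\vp_M^d\ne0$ for some $M$ and some $d\ne d_0$. As in Step 1 we get $a_O^d>0$. Thus $O^\sharp\ne0$ and $\mu_O^d>0$, so $\mu_O^{d_0}=0$ by \eqref{one}. From \eqref{flat},
$$\lim_{y\to0^+}f_{O^\flat}(iy)=a_O-a_O^{d_0}<a_O .$$
The natural map $V(c,-k)\otimes O_{-k}\to O^\flat$ is therefore not injective, because its source has $f=a_O$. Its kernel contains a singular vector. By (V3) there is a nonzero $u\in O_{-k}$ with $S_{r,s}u=0$ for some $r,s$.

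Let $w\in O^\sharp$ be a highest weight vector, of momentum $P\notin\Q\sqrt{d_0}$. Since $O$ is self dual, there is a nonzero intertwining operator $\Y$ of type $\binom{V}{O\,O}$, and $\Y(u,z)w\ne0$ by Proposition \ref{domain}. By (V6), $V$ has a composition factor with momentum in $P+\Q\sqrt{d_0}$. This contradicts $V=V^\flat$.

{\em Step 3.} Now $f_M=f_M^{d_0}$ for every $M$, and $\mu_M^{d_0}>0$ by Lemma \ref{small} and \eqref{asym}. By \eqref{gal}, $\epsilon_\sigma(M)=\psi_{d_0}(\sigma)$ is independent of $M$. The symmetry of $S$ gives $S_{\sigma O,M}=S_{O,\sigma M}>0$. Distinct rows of $S$ are orthogonal, so $\sigma O=O$ for all $\sigma$. The numbers $\FP M=S_{OM}/S_{OV}$ are thus rational, hence integers.

By \cite[Proposition 8.24]{ENO} it follows that $\sum_M(\dim M)^2=\sum_M(\FP M)^2$. The two sides are $S_{VV}^{-2}$ and $S_{OV}^{-2}$. Since $|\dim M|\le\FP M$, equality holds for each $M$. Therefore
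$$\FP O=|\dim O|=|S_{OV}/S_{VV}|=1 .$$
So $O$ is a self dual simple current, and its twist is a fourth root of unity. This twist is $e^{-2\pi ik}$ by Lemma \ref{perron}, which contradicts \eqref{notint}.
\end{proof}

\subsection{Classification of vertex operator algebras with $\tc\le1$}

We can now prove the main result.

\begin{theorem}\label{main}
Let $V$ be a strongly rational vertex operator algebra with $\tc=1$ and $c\ne1$. Then $c=1-6m$ for a positive integer $m$, and either $V\cong\W_m$, or $4\mid m$ and $V\cong\widehat\W_m$.
\end{theorem}
\begin{proof}
We have $c<1$, and $t$ is irrational by Theorem \ref{irr}. The lines $\Q\sqrt k$ and $\Q\sqrt{k+1}$ are distinct, since $4\sqrt{k(k+1)}=|t-t^{-1}|$. By \eqref{kt}, $P_{r,s}^2\in\frac14(r^2-s^2)t+\Q$, which is rational only if $r=\pm s$. So the Virasoro composition factors of a $V$-module are irreducible Verma modules and modules $L_{r,r}$, and
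\begin{equation}\label{deg}
f_{L_{r,r}}=q^{kr^2}-q^{(k+1)r^2}.
\end{equation}

{\em Step 1: $V_1=0$.} Otherwise a vector $v\in V_1$ with $(v,v)\ne0$ generates a Heisenberg subalgebra. Its commutant has a conformal vector of central charge $c-1\ne0$. Then $f_V(iy)\ge\chi_{L(c-1,0)}(iy)$. The right side grows exponentially in $1/y$, by (V4) or because a minimal model other than $\C$ has positive effective central charge. This contradicts \eqref{asym}. Hence
\begin{equation}\label{start}
f_V=q^k\bigl(1-q+O(q^2)\bigr).
\end{equation}

{\em Step 2: $V$ contains $\W_m$.} Let $m_r$ and $v_r$ be the multiplicities of $L_{r,r}$ and $V(c,h_{r,-r})$ as composition factors of $V$. The coefficient of $q^{(k+1)r^2}$ in $f_V$ is $v_r-m_r$. It is $-1$ for $r=1$ and is periodic in $r$ by Lemma \ref{theta}. Fix $r>1$ with $v_r<m_r$.

Let $U$ be the block of $V$ containing $L_{r,r}$, and $E$ its lowest weight space, of dimension $m_r$. The invariant form is nondegenerate on $U$ and on $E$. Put $K=\{u\in E\mid S_{r,r}u=0\}$ and $\rho=\dim E/K$. Let $U'$ and $U''$ be the submodules generated by $E$ and by $S_{r,r}E$. Then $U''$ is a sum of $\rho$ copies of $V(c,h_{r,-r})$ and is orthogonal to $U'$. So $U/U'$ maps onto the dual of $U''$, and $2\rho\le v_r<m_r$. Thus $\dim K>\frac12\dim E$, and $K$ contains a vector $u$ with $(u,u)\ne0$.

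Let $A$ be the sum of all submodules of $V$ that lie in $\cc_t$. It is a vertex operator subalgebra, because the products of two such submodules span a quotient of their fusion product. Proposition \ref{domain} and the vector $u$ show that Theorem \ref{unique} applies to $A$. So $m=4k$ is an integer and $A$ is $\W_m$ or $\widehat\W_m$. It remains to prove that $V=A$.

{\em Step 3: all momenta in $V$-modules lie in $\Lambda_-\cup\Lambda_+$,} where
$$\Lambda_-=\tfrac1{4\sqrt k}\Z,\qquad\Lambda_+=\tfrac1{4\sqrt{k+1}}\Z .$$
As $4k\in\Z$, this union contains all $P_{r,\pm r}$. Suppose that $M\in\Irr V$ has a composition factor with momentum $P$ outside it. The block $M[P]$ is a sum of irreducible Verma modules. Let $w$ be the highest weight vector of $L_{3,3}\subset A$. If $Y(w,z)$ has a nonzero component from $M[P]$ to another block, then (V6) gives $(P+x)^2-P^2\in\Z$ for one of the numbers
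$$x=\pm2\sqrt k,\quad\pm2\sqrt{k+1},\quad\pm t^{1/2},\quad\pm t^{-1/2}.$$
In the first two cases $P\in\Lambda_-\cup\Lambda_+$. In the last two, $P=P_{a,b}$ for some integers $a,b$, and $a=\pm b$ because $P^2$ is rational. All cases are excluded. So $M[P]$ is a $\W_m$-module, with lowest weight $P^2-k$.

By the periodicity in Lemma \ref{theta}, $M$ has infinitely many momenta outside $\Lambda_-\cup\Lambda_+$ if it has one. But $\W_m$ is $C_2$-cofinite, so its Zhu algebra is finite dimensional and its modules have only finitely many lowest weights. This proves the claim.

{\em Step 4.} Only two lines occur. Write $\vp_M^\pm$ for the functions on them, which are supported on $\Lambda_\pm$. Then $\hat\vp_M^-$ has period $2\sqrt k$ and $\hat\vp_M^+$ has period $2\sqrt{k+1}$. By \eqref{four} the same is true of $\vp_V^-$ and $\vp_V^+$. These two functions are even, so they are determined by their values on $[0,\sqrt k]$ and $[0,\sqrt{k+1}]$. By \eqref{start} they vanish in the interiors of these intervals, and
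$$\vp_V^-(\sqrt k)=\tfrac12,\qquad\vp_V^+(\sqrt{k+1})=-\tfrac12,\qquad\vp_V^-(0)+\vp_V^+(0)=0 .$$
With $b=2\vp_V^-(0)$ and \eqref{deg} this says that
$$f_V=\sum_{r\text{ odd}}f_{L_{r,r}}+b\sum_{r\text{ even}}f_{L_{r,r}} .$$
The character determines the composition factors, so no Verma module is a composition factor of $V$. Each block of $V$ then has a single type of composition factor, and is a direct sum of copies of it because $L(0)$ is semisimple. Hence $V=A$.
\end{proof}

For $c=\tc=1$ the algebras are those in (2) below, by \cite{X} (see also \cite{GR}, \cite{CGG}). Together with Theorems \ref{less} and \ref{main} this gives the full list.

\begin{theorem}\label{all}
A strongly rational vertex operator algebra with $\tc\le1$ is isomorphic to one of the following:

{\rm(1)} a minimal model, or one of the extensions in Theorem \ref{DE};

{\rm(2)} $V_L$ or $V_L^+$ for a positive definite even lattice $L$ of rank one, or $V_{A_1}^G$ for $G=A_4,S_4,A_5$;

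{\rm(3)} $\W_m$ with $m\ge1$, or $\widehat\W_m$ with $m$ a positive multiple of $4$.
\end{theorem}

\begin{remark}
The tensor product of the minimal models of types $(2,5)$ and $(3,5)$ has $c=-5$ and $\tc=1$, so it is $\W_1$. The minimal $W_3$-algebra of type $(3,8)$ is strongly rational \cite{Ar}, with $c=-23$, $\tc=1$ and a primary vector of weight $3$, so it is $\widehat\W_4$. The computations in \cite{Fl} indicate that every algebra in Theorem \ref{all}(3) is rational. This converse is not proved here.
\end{remark}

\end{document}
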